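\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Flat}{\operatorname{Flat}(\Sigma)}
\newcommand{\PML}{\mc{PML}(\Sigma)}
\newcommand{\PCurr}{P\operatorname{Curr}(\Sigma)}
\newcommand{\til}{\widetilde}
\newcommand{\wS}{\widetilde{\Sigma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Rigid Sets of Closed Curves for the Space of Flat Metrics}
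\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duchin, Leininger and Rafi asked which sets of closed curves determine a half-translation metric by their lengths, and gave the answer for sets of simple curves. We solve the local form of this problem for arbitrary sets of closed curves on a closed surface. If the geodesics of the set accumulate on every simple closed geodesic, then their lengths locally determine every flat metric in its stratum. Otherwise the lengths are constant on a family of dimension at least $6g-8$. We also solve the global problem for curves of bounded self-intersection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. A nonzero holomorphic quadratic differential $q$ on $\Sigma$ defines a Euclidean cone metric, called a \emph{flat metric}. We write $\Flat$ for the space of isotopy classes of flat metrics of area one, and $\ell_q(\gamma)$ for the length of a $q$-geodesic in the free homotopy class of an essential closed curve $\gamma$. A set $\mc A$ of such classes defines a map
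\[
\ell_{\mc A}\colon\Flat\to\R^{\mc A},\qquad q\mapsto(\ell_q(\gamma))_{\gamma\in\mc A},
\]
and $\mc A$ is \emph{spectrally rigid} if this map is injective.

Duchin--Leininger--Rafi asked in \cite{DLR} which sets $\mc A$ are spectrally rigid. They proved that the set $\mc S$ of simple closed curves is spectrally rigid, and that a subset of $\mc S$ is spectrally rigid exactly when it is dense in the space $\PML$ of projective measured laminations. A subset which is not dense even has constant lengths on a $(2g-3)$-dimensional family of metrics. Fu \cite{Fu} raised this dimension to $6g-8$ and extended the criterion to strata of large dimension. He also constructed, for each flat metric, a finite set of closed curves which determines it locally in its stratum, and posed the problem of characterizing the locally rigid sets of closed curves \cite[\S2]{Fu}. For larger classes of flat cone metrics, particular rigid sets were found by Bankovic--Leininger \cite{BL} and Loving \cite{Loving}.

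In this paper we treat arbitrary sets of closed curves. The right notion of density turns out to concern the geodesics themselves, and not the measures they define. Let $\mc G$ be the space of unordered pairs of distinct points of the circle at infinity $\partial\wS$. Let $\Lambda(\mc A)\subset\mc G$ be the closure of the set of endpoint pairs of all lifts of curves in $\mc A$.

\begin{defn}
A set $\mc A$ of closed curves is \emph{ample} if $\Lambda(\mc S)\subset\Lambda(\mc A)$.
\end{defn}

In terms of any hyperbolic metric, this says that the closure of the geodesics of $\mc A$ in the unit tangent bundle contains every simple closed geodesic. Our main result is the following dichotomy.

\begin{thm}\label{t:main}
For a set $\mc A$ of closed curves on $\Sigma$, the following are equivalent.
\begin{enumerate}
\item\label{m:ample} $\mc A$ is ample.
\item\label{m:isolated} Every $q\in\Flat$ has a neighborhood $\mc U$ in its stratum and a finite subset $\mc A_0\subset\mc A$ such that $\ell_{\mc A_0}(q')\neq\ell_{\mc A_0}(q)$ for all $q'\in\mc U\setminus\{q\}$.
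\item\label{m:local} The restriction of $\ell_{\mc A}$ to each stratum is locally injective on an open dense subset.
\item\label{m:countable} Every fiber of $\ell_{\mc A}$ is countable.
\item\label{m:path} Every continuous path in $\Flat$ along which $\ell_{\mc A}$ is constant is a constant path.
\end{enumerate}
If these conditions fail, then some nonempty open subset of $\Flat$ is foliated by submanifolds of dimension at least $6g-8$, on each of which $\ell_{\mc A}$ is constant.
\end{thm}

The main implication is \eqref{m:ample}$\Rightarrow$\eqref{m:isolated}. For a dense set of simple curves, continuity recovers the lengths of all simple curves. No such argument is available for an ample set. For example, any sequence which converges to a current of full support in the space $\PCurr$ of projective geodesic currents is ample, although it has only one accumulation point. Its curves come close to every simple geodesic, but we have no control over the rest of their length.

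When self-intersections are bounded, we obtain a global statement, which contains the criterion of \cite[Theorem 2]{DLR} for closed surfaces.

\begin{cor}\label{c:bounded}
Suppose that the curves of $\mc A$ have uniformly bounded self-intersection numbers. Then $\mc A$ is spectrally rigid if and only if it is ample, and this holds if and only if its closure in $\PCurr$ contains $\PML$.
\end{cor}

For general sets, Theorem \ref{t:main} shows that ampleness is necessary for spectral rigidity, and sufficient up to countable ambiguity. We do not characterize global injectivity in general. The next result shows that it cannot be read off from the accumulation of the curves, either as geodesics or as currents.

\begin{prop}\label{p:examples}
There are ample sets $\mc A\subset\mc A'$ with $\Lambda(\mc A)=\Lambda(\mc A')$ and with the same accumulation points in $\PCurr$, such that $\mc A'$ is spectrally rigid and $\mc A$ is not.
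\end{prop}

\subsection{Main ideas and structure}

Suppose that $\mc A$ is ample and that \eqref{m:isolated} fails at $q$. A flat geodesic which turns at cone points shares saddle connections with every geodesic having nearby endpoints. This principle is combined with Dehn twists in \cite[\S3]{DLR} and \cite[\S4.2]{Shi} to recognize cylinder curves. Here it shows that many saddle connections of $q$ occur in curves of $\mc A$.

The length of a closed geodesic is a sum of square roots of quadratic functions of the periods. If a sum of positive square roots is constant on an algebraic variety, then each of them is a rational function on it. In this way we obtain a constraint on a single saddle connection, whatever the rest of the curve does: its squared length is a square in a function field.

Twisting in a cylinder produces saddle connections whose periods form an arithmetic progression $z+nw$. Only boundedly many of the functions $|z+nw|^2$ can be squares, unless $z/w$ is constant. To reach all periods with such progressions, we move $q$ by the horocycle flow close to a surface covered by horizontal cylinders. This uses a theorem of Smillie--Weiss \cite{SW}, in the same way as Wright's proof of the cylinder deformation theorem \cite{Wright}. Twisting the cylinders at different rates then shows that all ratios of periods are constant, which is a contradiction.

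For the converse, we use a pseudo-Anosov map to push a set which is not ample close to a lamination, and then count dimensions. The first idea comes from Smillie--Vogtmann \cite{SV} and \cite{DLR}, and the second from \cite{Fu}. The additional step is to remove the self-intersections of the curves without changing their lengths.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:prelim} collects facts on periods, flat geodesics and laminations.
\item Section \ref{s:examples} contains the examples which prove Proposition \ref{p:examples}.
\item Section \ref{s:rigid} proves that ample sets are locally rigid.
\item Section \ref{s:flex} constructs isospectral deformations and completes the proof of Theorem \ref{t:main}.
\item Section \ref{s:bounded} proves Corollary \ref{c:bounded}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Closed curves are unoriented, and $\Gamma=\pi_1(\Sigma)$. General references are \cite{DLR,Fu} for flat metrics and periods, \cite{BH} for CAT(0) geometry, \cite{FLP} for measured foliations, and \cite{Bonahon} for geodesic currents.

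\subsection{Flat metrics and periods}

The cone angles of a flat metric are integer multiples of $\pi$, and they are at least $3\pi$. The list of cone angles, together with whether or not the differential is a global square, divides $\Flat$ into finitely many \emph{strata}. The \emph{principal stratum}, where all cone angles equal $3\pi$, is open and has dimension $12g-14$. We use the same letter for a flat metric and a quadratic differential inducing it, which is unique up to rotation.

Let $\widehat\Sigma\to\Sigma$ be the orientation double cover of $q$. It has a deck involution $\iota$, and $q$ pulls back to $\omega^2$ with $\iota^*\omega=-\omega$. Let $\widehat P$ be the preimage of the cone points, and let $H(q)$ be the $(-1)$-eigenspace of $\iota$ in $H_1(\widehat\Sigma,\widehat P;\Q)$. The \emph{period} of $a\in H(q)$ is
\[
z_q(a)=\frac12\int_a\omega .
\]
An arc $s$ between cone points, with no cone point in its interior, has a \emph{class} $[s]=\hat s-\iota\hat s\in H(q)$, where $\hat s$ is a lift of $s$. The class is defined up to sign. If $s$ is a saddle connection, then its length is $|z_q[s]|$.

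The differentials $q'$ near $q$ in its stratum are obtained by deforming the triangles of a fixed triangulation by saddle connections. We therefore regard them as metrics with the same cone points as $q$, whose bi-Lipschitz distortion tends to $1$ as $q'\to q$. This identifies $H(q')$ with $H(q)$, and $q'\mapsto z_{q'}$ is injective near $q$. \emph{Neighborhoods are always taken in the stratum.}

The linear action of $\SL_2\R$ on the flat charts maps half-planes to half-planes. Hence it preserves the property of an angle being less than, equal to, or greater than $\pi$. It maps geodesics to geodesics, and saddle connections to saddle connections with the same class.

A differential is \emph{horizontally periodic} if the surface is the union of finitely many closed horizontal cylinders.

\begin{thm}[{\cite[Corollary 6]{SW}}]\label{t:SW}
For every quadratic differential $q$ there is a horizontally periodic differential $X$ in its stratum with the following property. Every neighborhood of $X$ contains $huq$ for some mapping class $h$ and some upper triangular unipotent $u\in\SL_2\R$.
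\end{thm}

\subsection{Geodesics and corners}

The universal cover $(\wS,q)$ is CAT(0) and Gromov hyperbolic. A concatenation of Euclidean segments is a geodesic exactly when both angles at each junction are at least $\pi$. A \emph{line} is a complete geodesic $L\subset\wS$, and $\partial L\in\mc G$ is its pair of endpoints. Two distinct lines with the same endpoints bound a flat strip. If $\partial L_j\to l$ in $\mc G$, then a subsequence of $L_j$ converges locally uniformly to a line with endpoints $l$.

For $p\in\wS$ and $x\in(\wS\cup\partial\wS)\setminus\{p\}$, let $\pi_p(x)$ be the initial direction of the geodesic from $p$ to $x$. The map $\pi_p$ is continuous, and its restriction to $\partial\wS$ is a monotone map of degree one onto the circle of directions at $p$. In particular, if two lines through $p$ use four distinct directions which alternate, then their endpoints are linked.

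\begin{defn}
A \emph{corner} of a geodesic is an interior point at which both angles are strictly greater than $\pi$. A \emph{straight segment} is a geodesic segment between cone points which has no corner.
\end{defn}

A geodesic without corners has constant direction in $\R/\pi\mathbb Z$. At each interior cone point of a straight segment $\sigma$, exactly one of the two angles equals $\pi$. Pushing $\sigma$ off these points to the side of the angle $\pi$ gives an arc, whose class we denote by $[\sigma]$.

The next two lemmas say that corners persist when we move the endpoints or the metric. The first is a version of the argument in \cite[Lemma 20]{DLR}; see also \cite[\S4.2]{Shi}.

\begin{lemma}\label{l:corner}
Let $p$ and $p'$ be corners of a line $L$, possibly equal. Every geodesic segment or line whose ends are sufficiently close to those of $L$ in $\wS\cup\partial\wS$ contains $[p,p']$ and has corners at $p$ and $p'$. Moreover, $L$ is the only line with endpoints $\partial L$.
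\end{lemma}

\begin{proof}
By continuity of $\pi_p$, the geodesics from $p$ to the two new ends make angles greater than $\pi$ on both sides. Their union is a geodesic with a corner at $p$. It is the only geodesic with these ends, because a line with a corner cannot lie in a flat strip. The same argument applies at $p'$.
\end{proof}

We say that the corners of a line are \emph{$R$-dense} if every subsegment of length $R$ contains one.

\begin{lemma}\label{l:stable}
Given $q$ and $R>0$, there is a neighborhood $\mc U$ of $q$ with the following property. Let $L$ be a $q$-line with $R$-dense corners, and let $q'\in\mc U$. Then the $q'$-line with endpoints $\partial L$ has a corner at every corner of $L$. It is obtained by cutting $L$ into straight segments and replacing each by a $q'$-saddle connection with the same endpoints and the same class.
\end{lemma}

\begin{proof}
Up to $\Gamma$, there are only finitely many possibilities for a segment $\sigma$ between consecutive corners of $L$, and for a pair of adjacent such segments. As $q'\to q$, the $q'$-geodesic $\sigma'$ with the endpoints of $\sigma$ converges to $\sigma$. So it eventually meets no cone point outside $\sigma$. If it misses a cone point $p$ of $\sigma$, then it passes $p$ on the side where $\sigma$ has angle $\pi$, since a Euclidean segment near $p$ subtends an angle less than $\pi$ at $p$. Thus $\sigma'$ has the stated form. Its directions at the two ends converge to those of $\sigma$, so the segments $\sigma'$ join up to a $q'$-line with the required corners.
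\end{proof}

\subsection{Laminations}

We regard a geodesic lamination as a closed $\Gamma$-invariant subset $\lambda\subset\mc G$ in which no two pairs are linked. A \emph{$q$-leaf} of $\lambda$ is a $q$-line with endpoints in $\lambda$. The lamination is \emph{minimal} if every $\Gamma$-orbit in it is dense; simple closed curves are examples. It is \emph{maximal} if its complementary regions in a hyperbolic metric are ideal triangles. In that case, every element of $\mc G$ which is linked with no leaf is itself a leaf.

Every minimal lamination supports a transverse measure. If $\lambda_j\to\lambda$ in $\PML$, then each leaf of $\lambda$ is a limit of leaves of $\lambda_j$. As simple closed curves are dense in $\PML$, every minimal lamination is contained in $\Lambda(\mc S)$.

Fix a pseudo-Anosov map $\varphi$ whose invariant foliations have only three-pronged singularities; such a map exists by \cite{MS}. Its attracting and repelling laminations $\lambda^+$ and $\lambda^-$ are minimal, maximal and uniquely ergodic. The mapping class group acts minimally on $\PML$, so their orbits are dense. Let $\mc O$ be the orbit of $\lambda^+$.

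\begin{defn}
A minimal lamination is \emph{bent} for $q$ if one of its $q$-leaves has a corner.
\end{defn}

\begin{lemma}\label{l:bent}
Let $q$ be a flat metric.
\begin{enumerate}
\item If $\lambda$ is bent for $q$, then there is $R$ such that every $q$-leaf of $\lambda$ has $R$-dense corners.
\item The elements of $\mc O$ which are bent for $q$ are dense in $\PML$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality and Lemma \ref{l:corner}, every $q$-leaf has a corner. If there were arbitrarily long segments of $q$-leaves without corners, then suitable $\Gamma$-translates of them would subconverge to a $q$-leaf, contradicting Lemma \ref{l:corner}.

(2) Let $\mc F_\theta$ be the measured foliation of $q$ in direction $\theta$. If $\lambda\in\mc O$ is not bent, then one of its $q$-leaves has some constant direction $\theta$, and so crosses no regular leaf of $\mc F_\theta$. By minimality $i(\lambda,\mc F_\theta)=0$. Since $\lambda$ is maximal and uniquely ergodic, $\lambda=[\mc F_\theta]$. The classes $[\mc F_\theta]$ form an embedded circle, which is closed and nowhere dense in the $(6g-7)$-sphere $\PML$.
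\end{proof}

In particular, the $q$-leaves of a bent lamination use only finitely many saddle connections of $\Sigma$, and Lemma \ref{l:stable} applies to all of these leaves at once.

\section{Basic examples}\label{s:examples}

The two examples of this section explain why the conclusion of Theorem \ref{t:main} is local.

\subsection{An ample set which is not spectrally rigid}

Write $\Sigma$ as a double cover of a torus branched at $2g-2$ points, and let $f$ be the deck involution. Let $\mc A_f$ be the set of closed curves $\gamma$ with $f(\gamma)=\gamma$.

Choose an $f$-invariant hyperbolic metric, and two distinct lifts $x,y\in\wS$ of a fixed point of $f$. The half-turns about $x$ and $y$ are lifts of $f$. Their product is an element of $\Gamma$ whose axis passes through $x$ and $y$, and each half-turn conjugates it to its inverse. So it represents a curve of $\mc A_f$. Since the lifts of a point accumulate on all of $\partial\wS$, these axes are dense, and $\Lambda(\mc A_f)=\mc G$.

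On the other hand, $\ell_{\mc A_f}(fq)=\ell_{\mc A_f}(q)$ for every $q$. The fixed set of $f$ in Teichm\"uller space has complex dimension $2g-2<3g-3$, so $fq\ne q$ for some $q$. Thus $\mc A_f$ is ample and not spectrally rigid.

\subsection{Spectrally rigid sets with one accumulation point}

By \cite[Theorem 4]{DLR}, every flat metric $q$ has a geodesic current $L_q$, depending continuously on $q$, with $\ell_q(\gamma)=i(L_q,\gamma)$. The following is a flat analogue of the sparse rigid sets found by Cantrell in negative curvature \cite{Cantrell}.

\begin{lemma}\label{l:sparse}
For every $[\mu]\in\PCurr$ there is a spectrally rigid set $\mc B$ with no accumulation point other than $[\mu]$.
\end{lemma}

\begin{proof}
Let $q\ne q'$. The continuous linear function $\nu\mapsto i(L_q,\nu)-i(L_{q'},\nu)$ is nonzero at some curve $\delta$ by \cite[Theorem 1]{DLR}. It is therefore nonzero at $\mu+t\delta$ for all small $t>0$. Weighted closed curves are dense among currents \cite{Bonahon}, so every neighborhood of $[\mu]$ contains a closed curve with different lengths in $q$ and $q'$.

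Write the space of pairs of distinct flat metrics as a union of compact sets $K_n$, and let $U_n$ be a decreasing neighborhood basis of $[\mu]$. By compactness, finitely many curves in $U_n$ distinguish all pairs in $K_n$. Let $\mc B$ be the union of these finite sets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
Let $[\mu]$ be an accumulation point of $\mc A_f$ in the compact space $\PCurr$, and let $\mc B$ be given by Lemma \ref{l:sparse}. Take $\mc A=\mc A_f$ and $\mc A'=\mc A_f\cup\mc B$.
\end{proof}

\section{Proof of local rigidity}\label{s:rigid}

In this section we prove the implication \eqref{m:ample}$\Rightarrow$\eqref{m:isolated} of Theorem \ref{t:main}. The first three subsections prepare the ingredients, and the last one combines them.

Suppose that $\mc A$ is ample and that \eqref{m:isolated} fails at $q$. Since $\mc A$ is countable, there are differentials $q_j\to q$ in the stratum of $q$, all different from $q$ as flat metrics, such that
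\begin{equation}\label{e:equal}
\ell_{q_j}(\gamma)=\ell_q(\gamma)\qquad\text{for each $\gamma\in\mc A$ and all $j\ge j(\gamma)$.}
\end{equation}
We write $H=H(q)=H(q_j)$.

\subsection{Squares in a function field}

Call a class $a\in H$ \emph{visible} if there is a minimal lamination $\mu$, bent for $q$, such that for infinitely many $j$ some $q_j$-leaf of $\mu$ contains a saddle connection of class $\pm a$.

\begin{prop}\label{p:squares}
After passing to a subsequence of $(q_j)$, there are a compact connected Riemann surface $B$ and $\Q$-linear maps $z,z^*$ from $H$ to the field $\C(B)$ of meromorphic functions, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:dim} the functions $z(a)$, $a\in H$, span a complex vector space of dimension at least two;
\item\label{i:nonzero} if $z_q(a)\ne0$, then $z(a)\ne0$ and $z^*(a)\ne0$;
\item\label{i:indep} if $z_q(a)$ and $z_q(b)$ are linearly independent over $\R$, then $z(a)z^*(b)\ne z^*(a)z(b)$;
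\item\label{i:square} if $a$ is visible, then $z(a)z^*(a)$ is a square in $\C(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the points $\zeta_j=(z_{q_j},\overline{z_{q_j}})$ of the complex affine space $\operatorname{Hom}_\Q(H,\C)^2$. For $a\in H$, let $z(a)$ and $z^*(a)$ be the linear functions which evaluate the two components at $a$. By the Noetherian property, we can pass to a subsequence whose Zariski closure $V$ is minimal among the closures of all subsequences. Then every further subsequence is Zariski dense in $V$. Some irreducible component of $V$ contains infinitely many $\zeta_j$, so $V$ is irreducible. It contains the limit point $(z_q,\overline{z_q})$, so \ref{i:nonzero} and \ref{i:indep} hold on $V$.

Let $a$ be visible, with corresponding lamination $\mu$. By Lemma \ref{l:stable}, the saddle connections of class $\pm a$ lie on $q_j$-geodesics joining consecutive corners $p,p'$ of a $q$-leaf of $\mu$. There are finitely many such pairs up to $\Gamma$, so one pair serves for infinitely many $j$. Since $\mu\subset\Lambda(\mc S)\subset\Lambda(\mc A)$, Lemma \ref{l:corner} gives a curve $\gamma\in\mc A$ with a geodesic lift having corners at $p$ and $p'$. Apply Lemma \ref{l:stable} to this lift. Along a further subsequence, the $q_j$-geodesic of $\gamma$ consists of saddle connections with a fixed list of classes $a_1,\dots,a_m$, where $a_1=a$. Put $c=\ell_q(\gamma)$ and $x_i=|z_{q_j}(a_i)|>0$. By \eqref{e:equal},
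\[
x_1+\dots+x_m=c .
\]
Let $\epsilon,\epsilon'$ range over $\{\pm1\}^m$, and define
\[
F(t)=\prod_\epsilon(t-\epsilon\cdot x),\qquad
G(t)=\sum_\epsilon\epsilon_1x_1\prod_{\epsilon'\ne\epsilon}(t-\epsilon'\cdot x).
\]
Both expressions are unchanged when any $x_i$ changes sign, so they are integer polynomials in $t,x_1^2,\dots,x_m^2$. At $t=c$, the factor with $\epsilon=(1,\dots,1)$ vanishes and all the other factors are positive. Hence $F'(c)>0$ and $G(c)=x_1F'(c)$. Substitute $z(a_i)z^*(a_i)$ for $x_i^2$. The polynomial identity
\begin{equation}\label{e:square}
z(a)z^*(a)\,F'(c)^2=G(c)^2
\end{equation}
holds at infinitely many $\zeta_j$, hence on $V$. Moreover, $F'(c)$ does not vanish identically on $V$.

It remains to pass to a curve. In coordinates given by a basis of $H$, all the polynomials above have coefficients in the countable field generated by the numbers $\ell_q(\gamma)$. Choose $\xi\in V$ such that every polynomial over this field which does not vanish identically on $V$ is nonzero at $\xi$. The vectors $z_q$ and $z_{q_j}$ are not proportional for large $j$, because $q$ and $q_j$ are different metrics of the same area. So there is $\xi'\in V$ whose first component is linearly independent of that of $\xi$. Any two points of an irreducible variety lie on an irreducible curve in it \cite[\S6]{Mumford}. Let $B$ be the smooth projective model of such a curve through $\xi$ and $\xi'$, and restrict $z$ and $z^*$ to it. The choice of $\xi'$ gives \ref{i:dim}. The choice of $\xi$ gives \ref{i:nonzero} and \ref{i:indep}, and together with \eqref{e:square} it gives \ref{i:square}.
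\end{proof}

The next lemma is an elementary relative of B\"uchi's problem on squares in function fields; compare \cite{Vojta}. It will matter that the bound does not depend on the classes.

\begin{lemma}\label{l:progression}
There is an integer $M$ with the following property. Let $a,v\in H$ be such that $z_q(a)$ and $z_q(v)$ are linearly independent over $\R$. If $a+nv$ is visible for more than $M$ integers $n$, then $z(a)\in\C z(v)$.
\end{lemma}

\begin{proof}
Since $H$ is finite-dimensional, one effective divisor on $B$ bounds the poles of all the functions $z(b)$ and $z^*(b)$. Let $d$ be its degree, and let $g_B$ be the genus of $B$. The functions
\[
\tau=z(a)/z(v),\qquad\tau^*=z^*(a)/z^*(v)
\]
have degree at most $d$, and they are different by Proposition \ref{p:squares}\ref{i:indep}. Suppose that $\tau$ is not constant. Let $D\subset B$ consist of the critical points of $\tau$ and of the zeros and poles of $z(v)z^*(v)$ and $\tau^*-\tau$. By the Riemann--Hurwitz formula, $|D|\le M:=2g_B+10d$.

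Let $n$ be an integer with $-n\notin\tau(D)$, and choose a point of $B$ where $\tau=-n$. The function
\[
z(a+nv)z^*(a+nv)=z(v)z^*(v)(\tau+n)(\tau^*+n)
\]
has a simple zero at this point, so it is not a square. Hence $a+nv$ is not visible.
\end{proof}

\subsection{Dehn twists on a periodic surface}

Let $X$ be horizontally periodic, with maximal horizontal cylinders $C_1,\dots,C_r$. Let $w_i$ and $h_i$ be the circumference and height of $C_i$, and let $\alpha_i\in H(X)$ be the class of its core curve, with $z_X(\alpha_i)=w_i$.

A \emph{strip} is a lift of a closed cylinder $C_i$ to $\wS$. If two distinct strips meet, we call their intersection a \emph{gate}. A gate is convex, and it cannot contain two consecutive saddle connections because cone angles exceed $2\pi$. So it is either a cone point or a single horizontal saddle connection. In the first case, the strips occupy two sectors of angle $\pi$, separated by angles at least $\pi$. In the second case, at each end of the gate they occupy a sector of angle $2\pi$, whose complement has angle at least $\pi$. In both cases the union of the two strips is locally convex, hence convex.

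Call a minimal lamination \emph{transverse} if it is bent for $X$ and none of its $X$-leaves contains a horizontal saddle connection. Such a leaf crosses a bi-infinite sequence of strips, passing from one to the next through a gate. We orient the leaf and use flat coordinates $(x,y)$ in which it moves upward. Each of its gates then has a left and a right end, which coincide if the gate is a point.

We fix signs by requiring $\im z_X[\sigma]>0$ for a non-horizontal straight segment $\sigma$, and $z_X[e]>0$ for a horizontal saddle connection $e$. A gate which is a point has class $0$. The class of a concatenation of non-horizontal straight segments is the sum of their classes. A chain of strips joined along saddle connections is simply connected, and it lifts to $\widehat\Sigma$ so that $y$ increases along the chain. This gives the following rule.
\begin{itemize}
\item[$(\ast)$] Among upward paths between cone points which cross a given sequence of strips, the class depends only on the endpoints. Moving the final point from the left end of a gate $e$ to its right end adds $[e]$. Doing the same with the initial point subtracts $[e]$.
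\end{itemize}

Let $k_1,\dots,k_r$ be positive integers for which the \emph{rates} $t_i=k_iw_i/h_i$ are distinct. Let $T\colon\Sigma\to\Sigma$ act on $C_i$ by $(x,y)\mapsto(x+t_iy,y)$, where $0\le y\le h_i$. This is a product of powers of the Dehn twists in the cylinders. We call $T$ a \emph{generic multitwist}, and we fix a lift $\til T$ to $\wS$. Every ordering of the rates is realized by some generic multitwist.

\begin{lemma}\label{l:twist}
Let $\mu$ be a transverse lamination and $T$ a generic multitwist. There are an integer $n_0$ and a finite set $\mc P$ of pairs $(a,v)$ in $H(X)$, with $\im z_X(a)>0$ and $v$ a positive multiple of some $\alpha_i$, such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item\label{i:gates} If $L$ is an $X$-leaf of $\mu$, then the corresponding $X$-leaf $L_n$ of $T^n\mu$ crosses the same strips as $\til T^nL$. Where it passes from a strip over $C_i$ to a strip over $C_k$ with $k\ne i$, it has a corner. This corner is the right end of the gate if $t_i<t_k$, and the left end if $t_i>t_k$.
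\item\label{i:classes} The lamination $T^n\mu$ is bent for $X$. Each straight segment $\sigma$ in one of its $X$-leaves crosses strips over a single cylinder $C_i$, and $[\sigma]=a+nv$ for some $(a,v)\in\mc P$ with $v\in\N\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each strip crossed by $\til T^nL$ separates the endpoints of $L_n$, so $L_n$ crosses it as well. The union of two consecutive strips is convex, so $L_n$ passes from one to the next through their gate.

The leaves of $\mu$ use finitely many saddle connections, none of them horizontal. Hence $dx/dy$ is uniformly bounded along them. The gates have bounded length, so in a strip over $C_i$ the line $L_n$ satisfies
\[
dx/dy=nt_i+O(1),
\]
with an error independent of $L$ and $n$. Consider a passage from $C_i$ to $C_k$ with $t_i<t_k$. Let $\theta,\theta'\in(0,\pi)$ be the angles of the incoming and outgoing segments with the positive $x$-axis. For large $n$ we have $\theta>\theta'$. Moving the crossing point to the right changes the total length of the two segments at the rate $\cos\theta-\cos\theta'<0$. So the crossing point is the right end of the gate. It is a corner because the two segments are not parallel. The case $t_i>t_k$ is symmetric.

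(2) Let $\sigma\subset L_n$ be an arc without corners which runs from gate to gate across $m$ strips. By (1), these strips all lie over one cylinder $C_i$, so $\til T^{-n}$ shears them by the same amount. At a cone point in the interior of $\sigma$, the angle $\pi$ lies in the union of two of these strips, and $\til T^{-n}$ preserves it. Therefore $\sigma_0=\til T^{-n}\sigma$ is also a geodesic arc without corners. It passes through the same gates as $L$, so it stays within a uniformly bounded distance of $L$.

It follows that $m$ is bounded independently of $L$ and $n$. Otherwise, after translating by $\Gamma$, we would find such arcs $\sigma_0$ whose ends converge to the endpoints of an $X$-leaf of $\mu$. This leaf has a corner, which contradicts Lemma \ref{l:corner}. In particular $T^n\mu$ is bent.

If $\sigma$ is a straight segment, then $\sigma_0$ is a straight segment of bounded length. There are finitely many of these up to $\Gamma$, and $[\sigma]=[\sigma_0]+n\,mk_i\alpha_i$. We take for $\mc P$ the set of pairs $([\sigma_0],mk_i\alpha_i)$ which occur.
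\end{proof}

\subsection{Saddle connections of a maximal lamination}

We next show that a single lamination can see all periods. This is where the lower bound $3\pi$ on cone angles is used in full.

\begin{lemma}\label{l:span}
Let $\lambda$ be a minimal and maximal lamination which is bent for a differential $Y$. Then the classes of the saddle connections in the $Y$-leaves of $\lambda$ span $H(Y)$.
\end{lemma}

\begin{proof}
We first claim that, for every finite measure $m$ on $\partial\wS$ without atoms, some leaf of $\lambda$ divides the circle into two arcs which both have at least one third of the total mass $\Theta>0$. Suppose first that $m$ has full support. The mass of the lighter arc is a continuous function on $\mc G$ which tends to $0$ at infinity. So it attains a maximum $m_0$ on $\lambda$, at a leaf $l$. Assume that $m_0<\Theta/3$. Leaves cannot accumulate on $l$ from the heavier side, since their lighter arcs would have mass greater than $m_0$. So there is a complementary triangle on that side. One of its other two sides cuts off an arc of mass at least $(\Theta-m_0)/2>m_0$. The complementary arc strictly contains the lighter arc of $l$, so its mass also exceeds $m_0$. This contradicts maximality. For general $m$, add a small multiple of a measure of full support without atoms, and take a limit of the resulting leaves.

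Now let $p\in\wS$ be a cone point, and let the mass of an arc be the angle swept out by $\pi_p$ along it. The total mass is at least $3\pi$. By the claim, the rays from $p$ to the endpoints of some leaf make angles at least $\pi$ on both sides. So $p$ lies on a $Y$-leaf.

Let $K\subset\Sigma$ be the projection of the union of the $Y$-leaves. It consists of finitely many saddle connections, and their interiors are disjoint because leaves are not linked. We have just seen that $K$ contains every cone point. Every essential loop meets $K$, since $\lambda$ is maximal and has no closed leaf. A disc bounded by a simple loop in $\Sigma\setminus K$ is disjoint from $K$, since lines are unbounded. Hence the components of $\Sigma\setminus K$ are open discs without cone points. The preimage of $K$ in $\widehat\Sigma$ is therefore the $1$-skeleton of a cell decomposition with vertex set $\widehat P$. Its edges generate $H_1(\widehat\Sigma,\widehat P;\Q)$, and projecting to $H(Y)$ proves the lemma.
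\end{proof}

\subsection{Proportionality of the periods}

\begin{proof}[Proof of \eqref{m:ample}$\Rightarrow$\eqref{m:isolated} in Theorem \ref{t:main}]
Let $z$ and $M$ be given by Proposition \ref{p:squares} and Lemma \ref{l:progression}. Let $X$ be the horizontally periodic differential which Theorem \ref{t:SW} associates with $q$. We will show that all the functions $z(a)$ are proportional, contradicting Proposition \ref{p:squares}\ref{i:dim}.

\smallskip
\emph{Step 1: two transverse laminations.} Choose a direction $\theta$ in which $X$ has no saddle connection. Each horizontal saddle connection is crossed in its interior by a regular leaf of $\mc F_\theta$. A lift of this leaf is the only line with its endpoints, since $\mc F_\theta$ is minimal and so has no flat strip. By Lemma \ref{l:bent}, we can choose $\lambda\in\mc O$ which is bent for $X$, and so close to $[\mc F_\theta]$ that its $X$-leaves also cross the interior of every horizontal saddle connection. By Lemma \ref{l:corner}, a simple closed curve $\beta$ sufficiently close to $\lambda$ has the same two properties. A saddle connection crossed by one leaf is not contained in another. Thus $\lambda$ and $\beta$ are transverse.

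\smallskip
\emph{Step 2: the choice of the twists.} Let $\mc T$ be a finite set of generic multitwists realizing all orderings of the rates. Apply Lemma \ref{l:twist} to every $T\in\mc T$ and $\mu\in\{\lambda,\beta\}$. Let $n_0$ be the largest of the resulting integers, and $\mc P$ the union of the resulting finite sets. Fix a set $N$ of $M|\mc P|+1$ integers larger than $n_0$. Choose a small open neighborhood $\mc U$ of $X$ such that:
\begin{itemize}
\item Lemma \ref{l:stable} holds on $\mc U$ for the $X$-leaves of all the laminations $T^n\mu$, where $T\in\mc T$, $\mu\in\{\lambda,\beta\}$ and $n\in N$;
\item $z_Y(a)$ and $z_Y(v)$ are linearly independent over $\R$ for all $Y\in\mc U$ and $(a,v)\in\mc P$;
\item $\re z_Y[e]>0$ for all $Y\in\mc U$ and all horizontal saddle connections $e$ of $X$.
\end{itemize}
Choose $h$ and $u$ with $huq\in\mc U$. Then $Y_j=huq_j\in\mc U$ for large $j$, and we identify $H(X)=H(huq)$ with $H$.

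Lemma \ref{l:stable}, applied to $Y_j$, cuts the $X$-leaves of the laminations $T^n\mu$ into straight segments. There are only finitely many ways to do this equivariantly, so the same subdivision occurs for infinitely many $j$. Fix this subdivision and call its segments \emph{pieces}. The laminations $h^{-1}T^n\mu$ are bent for $q$, and $hu$ carries their $q_j$-leaves to the $Y_j$-leaves of $T^n\mu$. Hence the class of every piece is visible.

For $(a,v)\in\mc P$, the periods $z_q(a)$ and $z_q(v)$ are linearly independent over $\R$, because this is true for $huq$. If $z(a)\notin\C z(v)$, then Lemma \ref{l:progression} shows that $a+nv$ is visible for at most $M$ values of $n$. Fix $n\in N$ which is not among these values for any such pair. By Lemma \ref{l:twist}\eqref{i:classes}, for every $T\in\mc T$ and $\mu\in\{\lambda,\beta\}$ we have
\begin{equation}\label{e:piece}
z[\sigma]\in\C z(\alpha_i)\qquad\text{for every piece $\sigma$ of $T^n\mu$ lying over $C_i$.}
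\end{equation}

\smallskip
\emph{Step 3: comparison of adjacent cylinders.} Suppose that $C_i\ne C_k$ share a horizontal saddle connection. We claim that $\C z(\alpha_i)=\C z(\alpha_k)$. Call a gate \emph{special} if it joins a strip over $C_i$ to a strip over $C_k$. Let $E\in H$ be the sum of the classes of the special gates crossed in one period of $\beta$. At least one of them is a saddle connection, by Step 1. So $\re z_{huq}(E)>0$, and $z(E)\ne0$ by Proposition \ref{p:squares}\ref{i:nonzero}.

Choose $T\in\mc T$ for which $t_i>t_k$ and no other rate lies between them. Choose $T'\in\mc T$ whose ordering is obtained by exchanging these two rates. Cut the $X$-geodesics of $T^n\beta$ and $T'^n\beta$ at the corners where they change cylinders, and call the resulting arcs \emph{passages}. By Lemma \ref{l:twist}\eqref{i:gates}, the passages of the two curves correspond to each other. Each passage is a concatenation of pieces. So for corresponding passages $\rho,\rho'$ through $C_i$, equation \eqref{e:piece} gives
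\[
z[\rho],\ z[\rho']\in\C z(\alpha_i).
\]
Undoing the twists changes these classes by multiples of $\alpha_i$, and gives two paths which cross the same strips. Their endpoints agree except on special gates. On a special initial gate, the first path starts at the right end and the second at the left end. On a special final gate, the first path stops at the left end and the second at the right end. By $(\ast)$, modulo $\alpha_i$ the difference $[\rho']-[\rho]$ is the sum of the classes of the special gates at the ends of the passage.

Each special gate in a period of $\beta$ is an end of exactly one passage through $C_i$. Summing over these passages gives $z(E)\in\C z(\alpha_i)$. The same argument with $i$ and $k$ exchanged gives $z(E)\in\C z(\alpha_k)$. Since $z(E)\ne0$, the claim follows.

\smallskip
\emph{Step 4: conclusion.} The surface is connected, so Step 3 shows that all the lines $\C z(\alpha_i)$ coincide. Take any $T\in\mc T$. The classes of the pieces of $T^n\lambda$ are the classes of the saddle connections in its $Y_j$-leaves, for suitable $j$. They span $H$ by Lemma \ref{l:span}. Now \eqref{e:piece} gives $z(H)\subset\C z(\alpha_1)$, which is the desired contradiction.
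\end{proof}

\section{Isospectral deformations}\label{s:flex}

We now turn to sets which are not ample. For sets of simple curves, families of the following dimension were obtained by Fu \cite[Theorem 2]{Fu}.

\begin{prop}\label{p:flex}
If $\mc A$ is not ample, then some nonempty open subset of the principal stratum is foliated by submanifolds of dimension at least $6g-8$, on each of which $\ell_{\mc A}$ is constant.
\end{prop}

The proof uses a form of the north--south dynamics of $\varphi$, which we verify afterwards.

\begin{lemma}\label{l:push}
If $\mc A$ is not ample, then there is a mapping class $h$ with the following property. Whenever $n_j\to\infty$ and $l_j\in\Lambda(\varphi^{n_j}h\mc A)$ converges in $\mc G$, the limit is a leaf of $\lambda^+$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:flex}]
By Lemmas \ref{l:stable} and \ref{l:bent}, the lamination $\lambda^+$ is bent on a nonempty open subset of the principal stratum. On a connected chart in this subset, the functions $\im\bigl(z_q(a)\overline{z_q(b)}\bigr)$ of $q$ form a countable family of real-analytic functions. Choose $q$ outside the zero sets of those which do not vanish identically. Then any two parallel saddle connections of $q$ remain parallel nearby.

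The $q$-leaves of $\lambda^+$ project to a finite embedded graph $K$ of saddle connections. A \emph{turn} is a pair of ends of edges of $K$ at a cone point. Call a turn \emph{legal} if some $q$-leaf takes it, and call an edge path legal if all its turns are legal. There is a connected neighborhood $\mc U$ of $q$ on which every legal path is a geodesic. Indeed, there are finitely many legal turns, an angle greater than $\pi$ stays greater than $\pi$, and an angle equal to $\pi$ stays equal to $\pi$ by the choice of $q$. So if a closed legal path $\gamma$ runs $n_s$ times over the edge $s$, then
\begin{equation}\label{e:legal}
\ell_{q'}(\gamma)=\sum_sn_s\,|z_{q'}[s]|\qquad(q'\in\mc U).
\end{equation}

We claim that the functions \eqref{e:legal} span a space of dimension $d\le6g-6$. Consider any finite family of closed legal paths, with repetitions allowed. No two legal turns use four distinct alternating directions, since leaves are not linked. So in a small disc around each cone point we can draw disjoint chords, one for each time the family takes a turn there. Along each edge, join the ends of these chords by disjoint parallel strands. The result is a simple multicurve whose components are homotopic to closed legal paths. It runs over each edge as often as the original family does, so the two have the same total length on $\mc U$.

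Let $\gamma_1,\dots,\gamma_d$ be closed legal paths with linearly independent length functions. Apply this construction to the families $m_1\gamma_1+\dots+m_d\gamma_d$ with $1\le m_i\le m$. We obtain $m^d$ simple multicurves of $q$-length $O(m)$. They are pairwise non-isotopic, because their length functions differ. By Dehn--Thurston coordinates, the number of simple multicurves of length $O(m)$ is $O(m^{6g-6})$. This proves the claim.

The $d$ length functions of the $\gamma_i$ are real-analytic on $\mc U$, which has dimension $12g-14$. On an open subset where they have constant rank, their level sets form a foliation by submanifolds of dimension at least $6g-8$. Every closed legal path has constant length on each of them.

Finally, let $h$ be given by Lemma \ref{l:push}. We claim that for large $n$, every $q$-line with endpoints in $\Lambda(\varphi^nh\mc A)$ projects to a legal path. Otherwise there are such lines $L_j$, with $n_j\to\infty$, and points $x_j\in L_j$ at which $L_j$ lies outside the preimage of $K$ or takes a turn which is not legal. After translating by $\Gamma$ and passing to a subsequence, $x_j\to x$ and $L_j$ converges to a $q$-leaf $L$ of $\lambda^+$. Choose corners $p,p'$ of $L$ on either side of $x$. By Lemma \ref{l:corner}, $L_j$ eventually contains $[p,p']$, with $x_j$ in its interior. This is a contradiction.

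For such an $n$, all curves of $\varphi^nh\mc A$ are represented by closed legal paths. The image of our foliation under $(\varphi^nh)^{-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:push}]
Since $\Lambda(\mc A)$ is closed, it omits the lifts of some simple closed curve. The orbit of $\lambda^-$ accumulates on this curve in $\PML$, so some translate $h^{-1}\lambda^-$ has a leaf outside $\Lambda(\mc A)$. By minimality, $\lambda^-$ is disjoint from $\Lambda=\Lambda(h\mc A)$.

Let $q_0$ be a differential on which $\varphi$ is affine, stretching the horizontal direction. Its horizontal and vertical foliations correspond to $\lambda^+$ and $\lambda^-$, and neither has a saddle connection. A horizontal line is linked with no leaf of $\lambda^+$, so by maximality it is a $q_0$-leaf of $\lambda^+$. Likewise, a vertical line is a $q_0$-leaf of $\lambda^-$.

Consider the maximal Euclidean segments of the $q_0$-lines with endpoints in $\Lambda$. Their directions are bounded away from the vertical. Indeed, if their directions tended to the vertical, then their lengths would tend to infinity, and a limit of translates would be a vertical line with endpoints in $\Lambda$. After applying $\varphi^n$, all these directions therefore tend uniformly to the horizontal. Any limit of the resulting lines is horizontal, so its endpoints belong to $\lambda^+$.
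\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:main}]
Section \ref{s:rigid} proves \eqref{m:ample}$\Rightarrow$\eqref{m:isolated}. Condition \eqref{m:isolated} implies that each fiber of $\ell_{\mc A}$ meets each stratum in a discrete set. This gives \eqref{m:countable}, which implies \eqref{m:path}.

To deduce \eqref{m:local} from \eqref{m:isolated}, let $\mc U$ be a nonempty open subset of a stratum. For finite $\mc A_0\subset\mc A$, let $I(\mc A_0)$ be the set of points of $\mc U$ which are isolated in their fiber of $\ell_{\mc A_0}|_{\mc U}$. These countably many sets cover $\mc U$, so one of them is somewhere dense by Baire's theorem. Each length function is smooth on an open dense subset of the stratum \cite[Corollary 1]{Fu}. Hence $\ell_{\mc A_0}$ is smooth and of locally constant rank on an open dense subset, which must meet $I(\mc A_0)$. At a point of the intersection, the constant rank theorem shows that $\ell_{\mc A_0}$ is an immersion. So it is injective on a nonempty open subset of $\mc U$.

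Finally, if $\mc A$ is not ample, then Proposition \ref{p:flex} gives the last assertion of the theorem and shows that \eqref{m:local} and \eqref{m:path} fail.
\end{proof}

\section{Curves of bounded self-intersection}\label{s:bounded}

For curves with boundedly many self-intersections, accumulation as geodesics forces accumulation as currents. This removes the countable ambiguity in Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:bounded}]
A spectrally rigid set is ample by Theorem \ref{t:main}. If the closure of $\mc A$ in $\PCurr$ contains $\PML$, then two flat metrics with the same lengths on $\mc A$ have the same lengths on $\mc S$, because $i(L_q,\cdot)$ is continuous and homogeneous. They are equal by \cite[Theorem 1]{DLR}.

It remains to show that, if $\mc A$ is ample, its closure contains every $\lambda$ in the dense subset $\mc O$ of $\PML$. Fix a hyperbolic metric. Choose curves $\gamma_n\in\mc A$ with lifts converging to a leaf of $\lambda$. By minimality, every leaf of $\lambda$ is a limit of lifts of the $\gamma_n$. After passing to a subsequence, $[\gamma_n]\to[\nu]$ in $\PCurr$. Every geodesic in the support of $\nu$ is also a limit of lifts of the $\gamma_n$.

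Suppose that such a geodesic crosses a leaf of $\lambda$. Since $\lambda$ has no isolated leaf, it crosses infinitely many leaves inside a small ball which embeds in $\Sigma$. The number of crossings between lifts of $\gamma_n$ in this ball then tends to infinity, contrary to the hypothesis. So the support of $\nu$ crosses no leaf of $\lambda$. By maximality it is contained in $\lambda$, and by unique ergodicity $[\nu]=\lambda$.
\end{proof}

\end{document}
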